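\documentclass[10pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\RSD}{\Rr_{\mathrm{SD}}}
\newcommand{\RLO}{\Rr_{\mathrm{LO}}}
\newcommand{\RSW}{\Rr_{\mathrm{SWSC}}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sliding-Window Superposition Coding:\\ General Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Kim, Chen, Park, and \c{S}a\c{s}o\u{g}lu showed that sliding-window superposition coding, with three layers at one sender and one at the other, achieves the rate region of maximum likelihood decoding for the two-user interference channel. This paper determines exactly which numbers of layers suffice for $K$ senders and $L$ receivers. With $N_k$ layers at sender $k$, the region is achieved for every network if and only if $\sum_{k}(L+1-N_k)^+\le L$. In particular, the smallest total number of layers is $K+L(K-1)$. Achievability uses one point-to-point codeword per message and a one-dimensional schedule that does not depend on the channel. The converse allows arbitrary layer distributions and layer orders. The smallest total is also attained within a window of $O(KL^2)$ blocks. A window of $L+1$ blocks suffices for two senders, but no window linear in $L$ suffices for three or more.
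\end{abstract}

\section{Introduction}

A receiver in a dense wireless network typically hears several senders, and each sender is heard by several receivers. For random code ensembles, the best rates in such a network are known: simultaneous decoding of suitable sets of codewords performs as well as maximum likelihood decoding (MLD)~\cite{BEK}. Simultaneous decoding is also the basis of the Han--Kobayashi inner bound~\cite{HK}. Its direct implementation, however, searches over several codebooks at once.

With a single receiver, this search can be avoided. Rate splitting~\cite{RU,GRUW} achieves the $K$-sender multiple access region by successive cancellation of $2K-1$ point-to-point codewords; generalized time sharing~\cite{Rimoldi} and deliberate offsets between codewords~\cite{FK} are related techniques. With two receivers, rate splitting is no longer sufficient~\cite{WSK,WKCPS}. Polar codes achieve the MLD region of general networks~\cite{WS}, but that construction relies on the structure of polar codes and on a recursive alignment of many blocks.

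Sliding-window superposition coding (SWSC)~\cite{WSK,WKCPS} works with arbitrary good point-to-point codes. As in the D-BLAST architecture~\cite{Foschini}, a codeword is spread over several layers and several blocks. Wang, Kim, Chen, Park, and \c{S}a\c{s}o\u{g}lu~\cite[Theorems~2 and~3]{WKCPS} proved that a 3-1 split achieves the MLD region of the two-user interference channel, and that eight layers, together with rate splitting of the private messages, achieve the Han--Kobayashi bound. An extension to larger networks is indicated in~\cite{WSK}, and~\cite{WKCPS} defers its theory to later work. Further layer orders can be realized by arranging the blocks on a grid~\cite{Wang},~\cite[Section~VIII]{WKCPS}. The time span of a codeword then grows without bound as the rate loss tends to zero.

These works leave open how many layers a general network needs, and whether that number is compatible with a one-dimensional schedule and a bounded window. We answer both questions. The only change to the scheme is that the blocks occupied by a codeword need not be consecutive. Our main result (Theorem~\ref{thm:mld}) is that $N_1,\ldots,N_K$ layers achieve the MLD region of every $K$-sender $L$-receiver network if and only if
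\begin{equation}\label{eq:main}
 \sum_{k=1}^K (L+1-N_k)^+\le L .
\end{equation}
For $L=1$ this gives the $2K-1$ layers of rate splitting. For $K=L=2$ it contains the 3-1 split and shows that four layers are necessary. It also shows that the 2-2 split, for which~\cite{WKCPS} uses a two-dimensional schedule, works in one dimension.

The proof treats the decoding delays of all receivers as continuous variables. We construct layer distributions that vary continuously with the delays and vanish wherever the decoding order would be ambiguous. A fixed-point argument then meets the rate requirements of all receivers at once. For the converse, we exhibit channels on which a layer of any distribution acts essentially as one real parameter, and we count dimensions.

The paper is organized as follows. Section~\ref{sec:setup} defines the rate regions, and Section~\ref{sec:swsc} develops the scheme and the fixed-point lemma. Section~\ref{sec:layers} characterizes the number of layers, and Section~\ref{sec:window} bounds the window length from both sides. Section~\ref{sec:hk} treats the Han--Kobayashi bound, and Section~\ref{sec:rmk} states what remains open. Longer proofs are in the appendices.

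Our notation follows~\cite{EGK}. We write $[n]=\{1,\ldots,n\}$, $X_\Sc=(X_k:k\in\Sc)$, and $z^+=\max\{z,0\}$. All alphabets are finite and information is measured in bits.

\section{Interference Networks}
\label{sec:setup}

Consider a memoryless network $p(y_1,\ldots,y_L|x_1,\ldots,x_K)$. Sender $k$ has an independent message of rate $R_k$, and receiver $l$ demands the messages in a nonempty set $\Dc_l\subseteq[K]$. Fix an input pmf $p=\prod_k p(x_k)$.

A \emph{decoding pattern} is a tuple $\Ac=(\Ac_1,\ldots,\Ac_L)$ of nonempty subsets of $[K]$, where $\Ac_l$ lists the messages that receiver $l$ recovers. Its simultaneous decoding region $\RSD(\Ac)$ consists of the nonnegative tuples $R$ such that
\begin{equation}\label{eq:sd}
 \sum_{k\in\Sc}R_k\le I(X_\Sc;Y_l\,|\,X_{\Ac_l\setminus\Sc})\qquad\text{for all } l\in[L],\ \Sc\subseteq\Ac_l .
\end{equation}
Bandemer, El Gamal, and Kim~\cite{BEK} proved that the rate region of the $p$-distributed random code ensemble under MLD is
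\begin{equation}\label{eq:mld}
 \Rr^*(p)=\bigcup_{\Ac:\ \Ac_l\supseteq\Dc_l,\ l\in[L]}\RSD(\Ac).
\end{equation}

We use layers and layer orders as in~\cite[Section~VI]{WKCPS}. Let $N=(N_1,\ldots,N_K)$ be positive integers. An \emph{$N$-split} of $p$ consists of independent random variables $U_{k,i}$, $k\in[K]$, $i\in[N_k]$, called \emph{layers}, and functions $X_k=x_k(U_{k,1},\ldots,U_{k,N_k})$ that induce $p$. A constant layer is called \emph{null}. A \emph{layer order} $\lambda_l$ for $\Ac_l$ is a linear order on the layers of the senders in $\Ac_l$ that preserves $U_{k,1}\to\cdots\to U_{k,N_k}$ for each $k$. It determines the rates
\begin{equation}\label{eq:rates}
 r_{l,k}=\sum_{i=1}^{N_k} I(U_{k,i};Y_l\,|\,\text{layers preceding $U_{k,i}$ in $\lambda_l$}),\qquad k\in\Ac_l .
\end{equation}
Let $\RLO(N;\Ac)$ be the set of nonnegative $R$ for which some $N$-split and some layer orders satisfy $R_k\le r_{l,k}$ for all $l$ and $k\in\Ac_l$. This region ignores whether a schedule realizes the orders. It therefore contains the regions of both the one-dimensional and the two-dimensional schemes of~\cite{WKCPS}.

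Because the layers are independent, a term of~\eqref{eq:rates} with $k\in\Sc$ cannot decrease when we condition in addition on all layers of $\Ac_l\setminus\Sc$. The chain rule then gives
\begin{equation}\label{eq:easy}
 \RLO(N;\Ac)\subseteq\RSD(\Ac).
\end{equation}

\section{Sliding-Window Superposition Coding}
\label{sec:swsc}

\subsection{Lags and Delays}

A \emph{schedule} $\Lambda=(\Lambda_1,\ldots,\Lambda_K)$ with \emph{window} $w$ gives sender $k$ a set $\Lambda_k\subseteq\{0,\ldots,w-1\}$ of $N_k$ \emph{lags}. The layers $U_{k,1},\ldots,U_{k,N_k}$ receive these lags in decreasing order, and we write $(k,a)$ for the layer with lag $a$. The $j$th message $m_k(j)$ of sender $k$ is encoded into a single codeword with one segment per layer. The segment for layer $(k,a)$ is sent in block $j+a$. The schedule of~\cite{WKCPS} is the case $\Lambda_k=\{0,\ldots,N_k-1\}$.

Receiver $l$ chooses real \emph{delays} $\tau_{l,k}$, $k\in\Ac_l$, and recovers the messages $m_k(j)$ in increasing order of $j+\tau_{l,k}$. In block $i$, layer $(k,a)$ carries $m_k(i-a)$. Hence the layers of every block become known in increasing order of $\tau_{l,k}-a$.

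Two layers $(k,a)$ and $(k',a')$ of different senders \emph{collide at $\tau$} if, for some receiver $l$ with $k,k'\in\Ac_l$,
\[
 \tau_{l,k}-a=\tau_{l,k'}-a'.
\]
The delays are \emph{admissible} if no two non-null layers collide. Admissible delays induce a layer order at each receiver, up to the irrelevant placement of null layers. Let $\RSW(\Lambda;\Ac)\subseteq\RLO(N;\Ac)$ be the region obtained from all $N$-splits and all such induced orders. The following statement is proved in Appendix~\ref{app:coding} by the usual analysis of SWSC.

\begin{proposition}\label{prop:coding}
Fix a split, a schedule, and admissible delays. Suppose that $R_k<r_{l,k}$ or $R_k=0$ for all $l$ and $k\in\Ac_l$. Then, over $b\ge w$ blocks of length $n$, the rates $(1-\frac{w-1}{b})R_k$ are achieved with error probability tending to zero as $n\to\infty$. Each message is recovered by one point-to-point decoding step, after a number of blocks that does not depend on $b$.
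\end{proposition}

\subsection{Erasure Layers}

For achievability we need only a multilayer form of the erasure split in~\cite{GRUW} and~\cite[Appendix~A]{WKCPS}. Let $\mu_k$ be a pmf on $\Lambda_k$. Layer $(k,a)$ is an independent copy of $X_k$ with probability $\mu_k(a)/\sum_{a'\le a}\mu_k(a')$, and is erased otherwise; here $0/0=0$. The input $X_k$ is the value of the unerased layer with the largest lag, and $T_k$ denotes that lag. Then $T_k\sim\mu_k$, and layers with $\mu_k(a)=0$ are null.

\begin{lemma}\label{lem:erasure}
If no two layers of positive mass collide at $\tau$, then the erasure split has rates
\begin{equation}\label{eq:erasure}
 r_{l,k}=\sum_{t}\Bigl(\prod_{k'=1}^K\mu_{k'}(t_{k'})\Bigr)\,I(X_k;Y_l\,|\,X_{\Sc_{l,k}(t)}),
\end{equation}
where $t$ ranges over $\Lambda_1\times\cdots\times\Lambda_K$ and
$\Sc_{l,k}(t)=\{k'\in\Ac_l:\tau_{l,k'}-t_{k'}<\tau_{l,k}-t_k\}$.
\end{lemma}

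\begin{IEEEproof}
The erasure pattern is independent of the inputs and outputs. Let $V$ be an initial segment of the layer order. Given the erasure pattern, $V$ reveals $X_{k'}$ for those $k'$ with $(k',T_{k'})\in V$, and otherwise contains only variables independent of the inputs and outputs. The set of these $k'$ is itself a function of $V$. Hence $I(V;Y_l)$ is the expectation of $I(X_\Sc;Y_l)$ over this random set $\Sc$. Appending layer $(k,a)$ to $V$ changes $\Sc$ exactly when $T_k=a$, and then adds $k$ to it. Taking differences and summing over $a$ gives~\eqref{eq:erasure}.
\end{IEEEproof}

As an example, take $K=L=2$, $\Ac_1=\Ac_2=\{1,2\}$, and the schedule in Table~\ref{tab:22}. By~\eqref{eq:erasure}, receiver $l$ obtains the mixture of its two corner points in which sender~1 is decoded last with weight $\P\{T_1-T_2<\tau_{l,1}-\tau_{l,2}\}$. The thresholds $-3/2$ and $-1/2$ give the weights $\mu_1(0)\mu_2(2)$ and $\mu_2(2)$. These can be any two numbers $y\le y'$ in $[0,1]$. So this 2-2 split achieves all of $\RSD(\Ac)$.

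\begin{table}[h]
\centering
\begin{tabular}{cccccc}
block & 1 & 2 & 3 & 4 & $\cdots$\\ \hline
layer $(1,1)$ & $1$ & $m_1(1)$ & $m_1(2)$ & $m_1(3)$ & $\cdots$\\
layer $(1,0)$ & $m_1(1)$ & $m_1(2)$ & $m_1(3)$ & $m_1(4)$ & $\cdots$\\
layer $(2,2)$ & $1$ & $1$ & $m_2(1)$ & $m_2(2)$ & $\cdots$\\
layer $(2,0)$ & $m_2(1)$ & $m_2(2)$ & $m_2(3)$ & $m_2(4)$ & $\cdots$\\ \hline
\end{tabular}
\caption{A 2-2 split with $\Lambda_1=\{0,1\}$ and $\Lambda_2=\{0,2\}$.}
\label{tab:22}
\end{table}

\subsection{General Rate Points}

In a general network, the masses $\mu_k$ are shared by all receivers and cannot be fitted one receiver at a time. The next lemma replaces this fitting problem by one that does not involve the channel. Let
\[
 Q=\Bigl\{\tau:\ \tau_{l,k}\ge0,\ \sum_{k\in\Ac_l}\tau_{l,k}=K^2w\ \text{ for every } l\Bigr\}.
\]
A \emph{collision-free selection} is a continuous map that assigns to each $\tau\in Q$ pmfs $\mu_k(\cdot|\tau)$ on $\Lambda_k$, $k\in[K]$, such that no two layers of positive mass collide at $\tau$.

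\begin{lemma}\label{lem:fixed}
Suppose that a collision-free selection exists. Then for every network and every $R\in\RSD(\Ac)$, there is a $\tau\in Q$ at which the erasure split $\mu(\cdot|\tau)$ satisfies $r_{l,k}\ge R_k$ for all $l$ and $k\in\Ac_l$.
\end{lemma}

\begin{IEEEproof}
Each term of~\eqref{eq:erasure} is a continuous weight times a bounded function of $\tau$. Wherever the weight is positive, the layers $(k',t_{k'})$ do not collide, so that function is locally constant. Hence the deficits $e_{l,k}(\tau)=R_k-r_{l,k}(\tau)$ are continuous on $Q$.

We use the standard existence argument for variational inequalities~\cite{HS}. Let $\Pi$ be the Euclidean projection onto $Q$. By Brouwer's theorem, $\tau\mapsto\Pi(\tau+e(\tau))$ has a fixed point $\tau$. At this point $\langle e(\tau),\tau'-\tau\rangle\le0$ for all $\tau'\in Q$. Since $Q$ is a product of simplices,
\begin{equation}\label{eq:vi}
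 \tau_{l,k}>0\quad\Longrightarrow\quad e_{l,k}=e_l^*:=\max_{k'\in\Ac_l}e_{l,k'} .
\end{equation}

Fix $l$. The largest delay of receiver $l$ is at least $Kw$. So when $0$ and the numbers $\tau_{l,k}$ are sorted, two consecutive values differ by at least $w$. Let $\Sc\neq\emptyset$ be the set of senders above this gap. Every layer of $\Sc$ comes after every layer of $\Ac_l\setminus\Sc$. The chain rule and~\eqref{eq:sd} therefore give
\[
 \sum_{k\in\Sc}r_{l,k}=I(X_\Sc;Y_l\,|\,X_{\Ac_l\setminus\Sc})\ge\sum_{k\in\Sc}R_k .
\]
All senders in $\Sc$ have positive delay, so~\eqref{eq:vi} yields $|\Sc|\,e_l^*\le0$. Thus every deficit is nonpositive.
\end{IEEEproof}

\section{The Number of Superposition Layers}
\label{sec:layers}

Given $N$, define the \emph{mixed-radix schedule} $\Lambda^N$ by
\[
 \Lambda^N_k=\{0,g_k,\ldots,(N_k-1)g_k\},\qquad g_1=1,\quad g_k=N_1\cdots N_{k-1}.
\]
Table~\ref{tab:22} shows $\Lambda^{(2,2)}$, and $\Lambda^{(3,1)}$ is the schedule of~\cite[Theorem~2]{WKCPS}.

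\begin{theorem}\label{thm:pattern}
For every decoding pattern $\Ac$ and every $N$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\Sc\subseteq[K]$,
\begin{equation}\label{eq:hall}
 \sum_{k\in\Sc}(N_k-1)\ \ge\ \sum_{l=1}^L\bigl(|\Ac_l\cap\Sc|-1\bigr)^+ .
\end{equation}
\item[(b)] For every network and every $p$, $\RSW(\Lambda^N;\Ac)=\RSD(\Ac)$.
\item[(c)] For every binary-input network with uniform $p$, the closure of $\RLO(N;\Ac)$ contains $\RSD(\Ac)$.
\end{enumerate}
\end{theorem}

Clearly (b) implies (c). We prove the other two implications in turn.

\subsection{Sufficiency}

\begin{lemma}\label{lem:roots}
Condition (a) holds if and only if each receiver can choose a \emph{root} $\rho_l\in\Ac_l$ such that
\begin{equation}\label{eq:roots}
 \#\{l: k\in\Ac_l\setminus\{\rho_l\}\}\le N_k-1\qquad\text{for all } k .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Summing~\eqref{eq:roots} over $k\in\Sc$ gives~\eqref{eq:hall}. Conversely, make $c_k=(\#\{l:k\in\Ac_l\}-N_k+1)^+$ copies of sender $k$, and join each copy to the receivers $l$ with $k\in\Ac_l$. For $\Sc\subseteq\{k:c_k>0\}$, inequality~\eqref{eq:hall} reads $\sum_{k\in\Sc}c_k\le\#\{l:\Ac_l\cap\Sc\ne\emptyset\}$. By Hall's marriage theorem, all copies can be matched to distinct receivers. A matched receiver takes its partner as root, and the other roots are arbitrary.
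\end{IEEEproof}

Next, each receiver will disable at most one layer of each sender other than its root. The following lemma, proved in Appendix~\ref{app:weights}, shows that this suffices to remove all collisions and can be done continuously.

\begin{lemma}\label{lem:weights}
For the schedule $\Lambda^N$, any receiver $l$, and any root $\rho_l\in\Ac_l$, there are continuous functions $v^l_{k,a}\colon Q\to[0,1]$, indexed by the layers $(k,a)$ with $k\in\Ac_l\setminus\{\rho_l\}$, such that at every $\tau$:
\begin{enumerate}
\item $\sum_a v^l_{k,a}(\tau)<1$ for each $k$;
\item among any two layers that collide at receiver $l$, at least one is a layer $(k,a)$ with $k\ne\rho_l$ and $v^l_{k,a}(\tau)\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}[Proof that (a) implies (b)]
Choose roots by Lemma~\ref{lem:roots} and set
\[
 \mu_k(a|\tau)\ \propto\prod_{l:\ k\in\Ac_l\setminus\{\rho_l\}}\bigl(\tfrac12-v^l_{k,a}(\tau)\bigr)^+ .
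\]
By property~1, each factor vanishes for at most one lag $a$. There are at most $N_k-1$ factors and there are $N_k$ lags, so the normalizing sum is positive. Thus $\mu$ is continuous. By property~2, it is a collision-free selection. Lemma~\ref{lem:fixed} and~\eqref{eq:easy} give (b).
\end{IEEEproof}

\subsection{Necessity}

The converse must cover arbitrary layers, not only erasure layers. We reduce it to a finite problem. Fix $N$ and nonempty sets $\Bc_1,\ldots,\Bc_L\subseteq[K]$. Let $\Delta$ be the set of arrays $q=(q_{l,k})$ whose $l$th row is a pmf supported in $\Bc_l$.

Suppose that each sender $k$ independently draws one of its layers according to a pmf $\mu_k$. Given layer orders $\lambda=(\lambda_l)$ for $(\Bc_l)$, let $q_{l,k}(\mu,\lambda)$ be the probability that the layer drawn by $k\in\Bc_l$ is the last in $\lambda_l$ among those drawn by $\Bc_l$. This defines a point $q(\mu,\lambda)\in\Delta$. The next lemma is proved in Appendix~\ref{app:reduction}.

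\begin{lemma}\label{lem:reduction}
Let $\Omega$ be a set of tuples of layer orders for $(\Bc_l)$. Suppose that $q\in\Delta$ differs from $q(\mu,\lambda)$ for all $\mu$ and all $\lambda\in\Omega$. Then there are a binary-input network, a rate tuple $R$, and $\gamma>0$ such that, for uniform $p$ and every pattern with $\Ac_l\supseteq\Bc_l$ for all $l$:
\begin{enumerate}
\item $R\in\RSD(\Ac)$;
\item for every $N$-split and all layer orders whose restriction to $(\Bc_l)$ lies in $\Omega$, we have $r_{l,k}\le R_k-\gamma$ for some $l$ and $k\in\Bc_l$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}[Proof that (c) implies (a)]
Suppose that~\eqref{eq:hall} fails for $\Sc$. Let $\Bc_l=\Ac_l\cap\Sc$ if this set is nonempty, and let $\Bc_l$ be a singleton in $\Ac_l$ otherwise. Then the dimension of $\Delta$ is the right side of~\eqref{eq:hall}. For fixed $\lambda$, the point $q(\mu,\lambda)$ is a polynomial function of $(\mu_k:k\in\Sc)$. The number of free parameters is the left side of~\eqref{eq:hall}, which is smaller. There are finitely many $\lambda$, so the points $q(\mu,\lambda)$ form a null set in $\Delta$. Lemma~\ref{lem:reduction}, with $\Omega$ containing all layer orders, gives a point of $\RSD(\Ac)$ outside the closure of $\RLO(N;\Ac)$.
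\end{IEEEproof}

\subsection{The MLD Region}

The right side of~\eqref{eq:hall} is largest when $\Ac_l=[K]$ for all $l$. In that case~\eqref{eq:hall} says that $\sum_{k\in\Sc}(L+1-N_k)\le L$ for all nonempty $\Sc$, which is~\eqref{eq:main}. Combining Theorem~\ref{thm:pattern} with~\eqref{eq:mld} gives the main result.

\begin{theorem}\label{thm:mld}
If $\sum_k(L+1-N_k)^+\le L$, then for every $K$-sender $L$-receiver network, all demands, and every $p$,
\[
 \Rr^*(p)=\bigcup_{\Ac:\ \Ac_l\supseteq\Dc_l,\ l\in[L]}\RSW(\Lambda^N;\Ac).
\]
Otherwise, there is a binary-input network with demands $\Dc_l=[K]$ for which, under uniform inputs, $\Rr^*(p)$ is not contained in the closure of the rates given by all $N$-splits and all layer orders. In particular, the smallest total number of layers is $K+L(K-1)$, and it is attained by $N=(1,L+1,\ldots,L+1)$.
\end{theorem}

\begin{remark}
The bound $\sum_kN_k\ge K+L(K-1)$ holds for any fixed demands. To see this, take $\Sc=\Bc_l=[K]$ in the converse and choose $q$ with positive entries. In the network of Appendix~\ref{app:reduction}, a receiver with $\Ac_l\ne[K]$ learns nothing from the parity observation, so $r_{l,k}=\theta_{l,k}<R_k$ for all $k\in\Ac_l$. Hence exactly $K^2$ layers are needed for interference channels with $K$ sender--receiver pairs.
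\end{remark}

\section{The Window Length}
\label{sec:window}

The mixed-radix schedule has a window that is exponential in $K$. If the lags may depend on the channel, a polynomial window suffices with the same total number of layers. Equivalently, one can use the consecutive schedule of~\cite{WKCPS} and leave most layers null. The proof is in Appendix~\ref{app:window}.

\begin{theorem}\label{thm:window}
Let $K\ge2$, let $w=(K-2)L(L+1)+L+1$, and let $\Lambda_k=\{0,\ldots,w-1\}$ for all $k$. For every network, $p$, and $\Ac$, we have $\RSW(\Lambda;\Ac)=\RSD(\Ac)$. Moreover, each point of this region is attained with at most
\[
 K+\sum_{l=1}^L(|\Ac_l|-1)\le K+L(K-1)
\]
non-null layers.
\end{theorem}

Let $w^*(K,L)$ be the smallest $w$ for which the schedule $\Lambda_k=\{0,\ldots,w-1\}$ achieves $\Rr^*(p)$ for all networks, demands, and $p$. Theorem~\ref{thm:window} gives $w^*(2,L)\le L+1$, which is the three-block window of~\cite{WKCPS} when $L=2$. Since $L+1$ layers per sender always suffice, one might expect $L+1$ blocks to suffice for every $K$. This is false, even up to a constant factor.

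\begin{theorem}\label{thm:superlinear}
For every $K\ge3$, $w^*(K,L)/L\to\infty$ as $L\to\infty$.
\end{theorem}

The obstruction is the following fact about differences of random variables, proved in Appendix~\ref{app:differences}.

\begin{lemma}\label{lem:differences}
For every positive integer $C$ and all sufficiently large $m$, there is a set $P\subset(0,1)$ with $|P|\le2m$ and the following property. If $T_1,T_2,T_3$ are independent and take values in $\{0,\ldots,Cm-1\}$, then for some $k<k'$ the distribution function of $T_k-T_{k'}$ omits a value in $P$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:superlinear}]
Fix $C$, let $L$ be large, and put $m=\lfloor L/6\rfloor$ and $w=Cm$. For each pair $k<k'$ in $[3]$ and each $y\in P$, devote one receiver $l$ to
\[
 \Bc_l=\{k,k'\},\qquad q_{l,k}=y,\qquad q_{l,k'}=1-y .
\]
This uses at most $6m\le L$ receivers. Give the others $\Bc_l=\{1\}$, and let all demands be $[K]$.

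Admissible delays can be perturbed so that no layers collide at all, without changing any rate. Let $\Omega$ be the set of layer orders induced by delays without collisions. If $T_k$ is the lag drawn by sender $k$, then for $\lambda\in\Omega$,
\[
 q_{l,k}(\mu,\lambda)=\P\{T_k-T_{k'}<\tau_{l,k}-\tau_{l,k'}\}.
\]
This is a value of the distribution function of $T_k-T_{k'}$. By Lemma~\ref{lem:differences}, $q(\mu,\lambda)\ne q$ for all $\mu$ and $\lambda\in\Omega$. By Lemma~\ref{lem:reduction}, the window $w$ fails for some network, and so does every smaller window. Hence $w^*(K,L)>C\lfloor L/6\rfloor$ for all large $L$, and $C$ was arbitrary.
\end{IEEEproof}

\section{Han--Kobayashi Inner Bound}
\label{sec:hk}

In Han--Kobayashi coding, each of two senders superimposes a common and a private codeword. Number the resulting virtual senders $1,2$ for the common and private parts of the first sender, and $3,4$ for those of the second. The inner bound is the union of the projections of $\RSD(\Ac)$ onto $(R_1+R_2,R_3+R_4)$, where $\Ac_1=\{1,2,3\}$ and $\Ac_2=\{1,3,4\}$; see~\cite[Section~VII]{WKCPS}.

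\begin{corollary}
Each of the splits $N=(2,2,2,2)$, $(3,1,3,1)$, and $(3,2,1,2)$ achieves the four-dimensional region $\RSD(\Ac)$, and hence the Han--Kobayashi inner bound, with four codewords per block. No split with fewer than eight layers achieves this four-dimensional region for all channels.
\end{corollary}

\begin{IEEEproof}
Apply Lemma~\ref{lem:roots} with $(\rho_1,\rho_2)=(1,3)$, $(2,4)$, and $(3,3)$, respectively. For the lower bound, take $\Sc=[4]$ in~\eqref{eq:hall}. Every four-sender two-receiver network arises from a two-user channel with inputs $(X_1,X_2)$ and $(X_3,X_4)$, so the converse applies.
\end{IEEEproof}

The scheme of~\cite[Theorem~3]{WKCPS} has the split $(3,2,1,2)$ and uses six codewords per block. Its number of layers is thus optimal for the four-dimensional region, while its rate splitting of the private messages can be dispensed with.

\section{Concluding Remarks}
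\label{sec:rmk}

We have characterized the splits with which SWSC matches maximum likelihood decoding in all networks of a given size. One fixed one-dimensional schedule achieves this whenever any choice of layer orders does.

We have not determined the optimal window. For fixed $K\ge3$, Theorems~\ref{thm:window} and~\ref{thm:superlinear} place $w^*(K,L)$ between $\omega(L)$ and $O(L^2)$. We also do not know whether it is bounded in $K$ for fixed $L\ge2$.

Our lower bounds concern the model of~\cite{WKCPS}, in which layers are independent and all receivers process the layers of a sender in the same order. They do not cover schemes in which the senders coordinate their layers through a time-sharing sequence, and the best number of layers for such schemes remains open.

\appendices

\section{Proof of Proposition~\ref{prop:coding}}
\label{app:coding}

For every $k$, every index $j$, every $a\in\Lambda_k$, and every $m\in[2^{nR_k}]$, independently generate an i.i.d.\ sequence $u^n_{k,a}(m|j)$ according to the pmf of layer $(k,a)$. Set $m_k(j)=1$ for $j\notin[b-w+1]$. In block $i\in[b]$, sender $k$ applies $x_k$ symbol by symbol to the sequences $u^n_{k,a}(m_k(i-a)|i-a)$, $a\in\Lambda_k$.

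Consider the step at which receiver $l$ recovers $m_k(j)$. In block $j+a$, layer $(k',a')$ carries $m_{k'}(j+a-a')$. If $\tau_{l,k'}-a'<\tau_{l,k}-a$, then $(j+a-a')+\tau_{l,k'}<j+\tau_{l,k}$, so that message is already known. The receiver looks for the unique $m$ such that, for every non-null layer $(k,a)$, the sequence $u^n_{k,a}(m|j)$ is jointly typical with these preceding layers and $y_l^n(j+a)$.

The probability of any error is at most the sum over steps of the error probability when the preceding layers are given their true values. The true message passes the test with probability tending to one. The sequences of a wrong message are independent of one another and of everything transmitted and received. By the joint typicality lemma~\cite{EGK}, they pass with probability at most $2^{-n(r_{l,k}-\delta(\epsilon))}$, where $\delta(\epsilon)\to0$ with the typicality parameter $\epsilon$. A union bound over the wrong messages and the finitely many steps proves the claim on the error probability.

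Finally, shift the delays so that $\min_k\tau_{l,k}=0$. Then $m_k(j)$ can be recovered by the end of block $j+w-1+\lceil\tau_{l,k}\rceil$.

\section{Proof of Lemma~\ref{lem:weights}}
\label{app:weights}

We drop the index $l$. Call a vector $v\ge0$, indexed by the layers of the non-root senders, \emph{valid at $\tau$} if
\begin{enumerate}
\item[(i)] $\sum_av_{k,a}<1$ for each $k$;
\item[(ii)] the weights of any two colliding non-root layers sum to at least $1$;
\item[(iii)] any layer that collides with a layer of $\rho$ has weight at least $1/2$.
\end{enumerate}
A valid vector has both properties in the lemma.

We first construct a valid vector for fixed $\tau$. Form a bipartite graph whose vertices are the senders in $\Ac_l$ and the real numbers $\tau_k-a$. Each layer $(k,a)$ is an edge from $k$ to $\tau_k-a$. Two layers collide exactly when their edges meet at a number.

This graph is a forest. Indeed, a cycle would visit distinct senders $k$, each through two different lags $a_k\ne a_k'$. Adding the collision equations around the cycle would give $\sum_k(a_k-a_k')=0$. But the term with the largest index $k$ has absolute value at least $g_k$, whereas the remaining terms total at most $\sum_{k'<k}(N_{k'}-1)g_{k'}=g_k-1$.

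Hang each tree from a sender, using $\rho$ for the tree that contains it. Let $h(k)$ be the number of senders strictly above $k$, and let $\epsilon=1/(1+\max_kN_k)\le1/2$. Give the edge from $k$ to its parent, if there is one, the weight $1-\epsilon^{h(k)}$. Give every other edge at $k$ the weight $\epsilon^{h(k)+1}$. The total weight at $k$ is at most $1-\epsilon^{h(k)}+N_k\epsilon^{h(k)+1}<1$, which proves (i).

At a number whose parent sender has depth $h$, the upward edge has weight $\epsilon^{h+1}$, and each downward edge has weight $1-\epsilon^{h+1}\ge1/2$. Any two of these weights sum to at least $1$, which proves (ii). A layer of $\rho$ is always the upward edge at its number, which proves (iii).

No new collisions appear in a sufficiently small neighborhood of $\tau$. A vector valid at $\tau$ is therefore valid throughout such a neighborhood. Cover the compact set $Q$ by finitely many of these neighborhoods, and combine their vectors by a subordinate partition of unity. Conditions (i)--(iii) are convex, so the resulting continuous function is valid at every point.

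\section{Proof of Lemma~\ref{lem:reduction}}
\label{app:reduction}

Let $H_2$ be the binary entropy function and put
\[
 \psi(z)=1-H_2\Bigl(\frac{1+z}2\Bigr)=\sum_{n\ge1}\frac{z^{2n}}{2n(2n-1)\ln2},\qquad |z|\le1 .
\]
For a small $\epsilon>0$ to be chosen, let $c=\psi(\epsilon)$, $R_k=c/2$, and $\theta_{l,k}=(c/2)(1-q_{l,k})$. We require $Kc\le1$.

The inputs are uniform on $\{-1,+1\}$. Receiver $l$ observes $Y_l=(J_l,Z_l)$, where $J_l$ is an independent selector with the following outcomes:
\begin{itemize}
\item with probability $1/2$, $Z_l=W_l\prod_{k\in\Bc_l}X_k$, where $W_l$ is an independent sign with mean $\epsilon$;
\item with probability $\theta_{l,k}$, for each $k\in[K]$, $Z_l=X_k$;
\item with the remaining probability, $Z_l$ is constant.
\end{itemize}
For $\Sc\subseteq\Ac_l$,
\[
 I(X_\Sc;Y_l\,|\,X_{\Ac_l\setminus\Sc})=\sum_{k\in\Sc}\theta_{l,k}+\frac c2\,\mathbf 1\{\Sc\cap\Bc_l\ne\emptyset\}\ \ge\ |\Sc|\,\frac c2 ,
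\]
because the $l$th row of $q$ is a pmf supported in $\Bc_l$. This proves the first claim.

Now fix any $N$-split and layer orders whose restriction $\lambda$ lies in $\Omega$. The rate $r_{l,k}$ is an average over the selector. By independence and the chain rule, the direct observations contribute exactly $\theta_{l,k}$.

To evaluate the parity observation $Z=W_l\prod_{k\in\Bc_l}X_k$, define
\[
 M_{k,i}=\E[X_k\,|\,U_{k,1},\ldots,U_{k,i}],\qquad s_{k,i}=\E[M_{k,i}^2].
\]
Then $0=s_{k,0}\le\cdots\le s_{k,N_k}=1$, so $\mu_k(i)=s_{k,i}-s_{k,i-1}$ is a pmf on the layers of sender $k$. Let $V$ be an initial segment of the order at receiver $l$, containing $i_k$ layers of sender $k$. The sign $Z$ is uniform, and $\E[Z|V]=\epsilon\prod_{k\in\Bc_l}M_{k,i_k}$. Hence
\[
 I(V;Z)=\E\Bigl[\psi\Bigl(\epsilon\prod_{k\in\Bc_l}M_{k,i_k}\Bigr)\Bigr].
\]
By the series for $\psi$, the ratio $\psi(\epsilon z)/c$ is a convex combination of $z^2,z^4,\ldots$. The weight of $z^2$ is $1-\xi$, where $\xi=1-\epsilon^2/(2c\ln2)\to0$ as $\epsilon\to0$. Using independence across senders, we obtain
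\[
 \Bigl|\frac{I(V;Z)}{c}-\prod_{k\in\Bc_l}s_{k,i_k}\Bigr|\le\xi .
\]
The product is the probability that all layers drawn by $\Bc_l$ under $\mu$ belong to $V$. Its increments over the layers of sender $k$ add up to $q_{l,k}(\mu,\lambda)$. Therefore, for $k\in\Bc_l$,
\begin{equation}\label{eq:approx}
 r_{l,k}\le R_k+\frac c2\bigl(q_{l,k}(\mu,\lambda)-q_{l,k}+2N_k\xi\bigr).
\end{equation}

The points $q(\mu,\lambda)$ with $\lambda\in\Omega$ form a compact subset of $\Delta$ that does not contain $q$. All rows sum to one. So there is an $\eta>0$, independent of $\epsilon$, such that each of these points has an entry with $q_{l,k}(\mu,\lambda)\le q_{l,k}-\eta$. Choose $\epsilon$ so small that $Kc\le1$ and $2\xi\max_kN_k\le\eta/2$. Then~\eqref{eq:approx} proves the second claim with $\gamma=c\eta/4$.

\section{Proof of Theorem~\ref{thm:window}}
\label{app:window}

By Lemma~\ref{lem:fixed}, it suffices to construct a collision-free selection that has the stated number of layers of positive mass at every $\tau$.

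Collisions depend only on the differences $\sigma_{l,k}=\tau_{l,k}-\tau_{l,\min\Ac_l}$, where $k\in\Ac_l$ and $k\ne\min\Ac_l$. Let $d_k$ be the number of these coordinates whose sender index is at most $k$, and let $P_k=[-K^2w,K^2w]^{d_k}$ be the cube of their values. Then $d_k\le L(k-1)$ and $d_K=\sum_l(|\Ac_l|-1)$. A point of $P_k$ determines all collisions among senders $1,\ldots,k$.

We construct, by induction on $k$, closed sets $F_{j,a}\subseteq P_k$, for $j\in[k]$ and $0\le a<w$, such that
\begin{enumerate}
\item[(i)] for each $j$, the sets $F_{j,a}$ cover $P_k$;
\item[(ii)] layers $(j,a)$ and $(j',a')$ do not collide at any point of $F_{j,a}\cap F_{j',a'}$;
\item[(iii)] no point lies in more than $k+d_k$ of the sets.
\end{enumerate}
Each of (ii) and (iii) asserts that certain finite intersections of compact sets are empty. Each therefore persists when the sets are replaced by sufficiently small closed neighborhoods.

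For $k=1$, the cube is a point, and we let $F_{1,0}$ be the only nonempty set.

\emph{Adding a sender.} Pull the sets for $k-1$ back to $P_k$. Let $Z_a$ be the closed set of points $\sigma$ at which $(k,a)$ collides with some layer $(j,a')$ such that $j<k$ and $\sigma\in F_{j,a'}$. At a given $\sigma$, each such layer excludes at most one value of $a$ per receiver. By (iii), the number of excluded values is at most
\[
 L(k-1+d_{k-1})\le L(K-1)+L^2(K-2)=w-1 .
\]
Let $F_{k,a}$ be the set of points at which $a$ maximizes $\dist(\sigma,Z_a)$, with the distance to the empty set taken to be $1$. The maximum is positive, so $F_{k,a}\cap Z_a=\emptyset$. Hence (i) and (ii) hold.

\emph{Thinning.} We restore (iii) by a general-position argument of the kind used in dimension theory. Discard the empty sets, and choose $\eta>0$ so that (ii) holds for the closed $\eta$-neighborhoods. Draw $c_{j,a}$ independently and uniformly from $(0,\eta)$. Let $F'_{j,a}$ be the set of $\sigma$ at which $a$ minimizes
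\[
 \dist(\sigma,F_{j,a})+c_{j,a}.
\]
These sets are closed and satisfy (i). The minimum is less than $\eta$, so $F'_{j,a}$ lies in the $\eta$-neighborhood of $F_{j,a}$, and (ii) holds as well.

Suppose that some $\sigma$ lies in more than $k+d_k$ of the new sets. Pick one minimizer $a_j$ for each $j$. Then there are $d_k+1$ further pairs $(j,a)$, with $a\ne a_j$, such that
\[
 c_{j,a}-c_{j,a_j}=\dist(\sigma,F_{j,a_j})-\dist(\sigma,F_{j,a}).
\]
For a fixed choice of indices, the left sides have a joint density on $\mathbb R^{d_k+1}$. The right sides lie in a Lipschitz image of the $d_k$-dimensional cube $P_k$, which is a null set. There are finitely many choices of indices, so (iii) holds with probability one. This completes the induction.

For $k=K$, choose $\eta>0$ so that (ii) and (iii) hold for the closed $\eta$-neighborhoods, and set
\[
 \mu_j(a|\tau)\ \propto\ \bigl(\eta-\dist(\sigma(\tau),F_{j,a})\bigr)^+ ,
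\]
with mass zero for empty sets. By (i) this is well defined and continuous. By (ii) it is collision-free. By (iii) at most $K+d_K$ layers have positive mass.

\section{Proof of Lemma~\ref{lem:differences}}
\label{app:differences}

Let $w=Cm$, and fix $\delta\in(0,1)$ with $2^{4C+2}\sqrt{eC\delta}<1$. Call an atom \emph{heavy} if its mass is at least $\delta/w$. Call a pmf on $\{0,\ldots,w-1\}$ \emph{sparse} if it has at most $m/4$ heavy atoms.

Among three pmfs, either two are sparse or two are not. Let $T,T'$ be the corresponding variables, in their given order, and let $F$ be the distribution function of $T-T'$. For each case we construct a set of at most $m$ values, depending only on $C$ and $m$, that $F$ cannot contain in its range. The union of the two sets is $P$.

\subsection*{Two sparse pmfs}

Round each mass down to a multiple of $\delta/w$. This removes total mass at most $\delta$ from each pmf and leaves at most $m/4$ nonzero entries. There are at most $2^w$ possible supports. On a support of size $s\le m/4$, there are at most $\binom{\lfloor w/\delta\rfloor}{s}\le(4eC/\delta)^{m/4}$ possible rounded vectors.

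Represent $0=y_0<y_1<\cdots<y_m<1$ by the increments $z_i=y_i-y_{i-1}$, which range over the interior of the simplex $\Sigma=\{z\ge0:\sum_iz_i\le1\}$. Suppose that $F(c_i)=y_i$ for all $i\in[m]$. Then $c_1<\cdots<c_m$ can be taken to be integers in $(-w,w)$, so they can be chosen in at most $2^{2w}$ ways.

Let $\tilde z$ be the increments at the same $c_i$ computed from the rounded vectors. Then $z-\tilde z\ge0$, and its entries sum to at most $1-(1-\delta)^2\le2\delta$. Thus $z\in\tilde z+2\delta\Sigma$. The attainable $z$ therefore occupy a fraction of the volume of $\Sigma$ that is at most
\[
 2^{2w}\bigl(2^w(4eC/\delta)^{m/4}\bigr)^2(2\delta)^m=\bigl(2^{4C+2}\sqrt{eC\delta}\bigr)^m<1 .
\]
So some set $\{y_1,\ldots,y_m\}$ is not attained by any two sparse pmfs.

\subsection*{Two pmfs that are not sparse}

We use the energy-increment method of additive combinatorics~\cite{TV}. Put $\alpha=1/(4C)$ and $\beta=\alpha^2\delta^2/16$. Fix an integer $s$ with $2/\sqrt s\le\alpha^2/16$ and an even integer $M\ge16sC/\beta$. Let $\ell_i=M^i$, and assume that $m$ is so large that $\ell_s\le w$.

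For $0\le i<s$, let $\gamma_i=\beta\ell_{i+1}/(4w)$. For each multiple $y$ of $\gamma_i$ with $[y,y+\gamma_i]\subseteq[0,1]$, choose a \emph{cluster} of $3\ell_i+1$ distinct values in
\[
 (y,\ y+\beta\ell_i/w)\subset(y,\ y+\gamma_i).
\]
The total number of values is at most $\sum_{i<s}4\ell_i/\gamma_i=16sw/(\beta M)\le m$. We show that $F$ omits one of them.

Each of $T$ and $T'$ has more than $\alpha w$ heavy atoms. Partition $\mathbb Z$ into the cells $[j\ell_i,(j+1)\ell_i)$. Let $f_i$ and $h_i$ be the cell averages of the indicator functions of the heavy atoms of $T$ and $T'$, respectively. These are successive orthogonal projections in $\ell^2(\mathbb Z)$, and $\|f_0\|^2,\|h_0\|^2\le w$. Hence, for some $i<s$,
\[
 \|f_i-f_{i+1}\|^2+\|h_i-h_{i+1}\|^2\le2w/s .
\]
Define $G_i(c)=\sum_tf_i(t+c)h_i(t)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:energy}
 |G_i(c)-G_{i+1}(c)|\le2w/\sqrt s\le\alpha^2w/16\qquad\text{for all } c .
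\end{equation}

The function $G_{i+1}$ is nonnegative, vanishes outside $(-2w,2w)$, and sums to at least $\alpha^2w^2$. Its maximum is therefore at least $\alpha^2w/4$. It is affine between consecutive multiples of $\ell_{i+1}$, so the maximum is attained at such a multiple $c_0$, and
\[
 G_{i+1}\ge\alpha^2w/8\quad\text{on } J=[c_0-\ell_{i+1}/2,\ c_0+\ell_{i+1}/2].
\]
By~\eqref{eq:energy}, $G_i\ge\alpha^2w/16$ on $J$.

Let $c\in J$ be a multiple of $\ell_i$. Then $\ell_iG_i(c)$ counts the pairs of heavy atoms $(a,a')$ for which $a-c$ and $a'$ lie in the same cell of length $\ell_i$. Each such pair has probability at least $(\delta/w)^2$ and satisfies $|a-a'-c|<\ell_i$. Consequently,
\begin{equation}\label{eq:growth}
 F(c+\ell_i)-F(c-\ell_i)\ge\beta\ell_i/w .
\end{equation}

The interval $J$ is a union of $M/2$ intervals of the form $[c-\ell_i,c+\ell_i]$. So $F$ increases by at least $2\gamma_i$ across $J$, and an entire cluster of level $i$ lies strictly between $F(\min J)$ and $F(\max J)$.

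Suppose that $F$ takes all $3\ell_i+1$ values of this cluster. It takes them at distinct integers in $J$, and the two extreme integers are at least $3\ell_i$ apart. Between them lies an interval $[c-\ell_i,c+\ell_i]$ with $c$ a multiple of $\ell_i$. By~\eqref{eq:growth}, the extreme values of the cluster differ by at least $\beta\ell_i/w$. This is impossible, because the cluster lies in an open interval of that length.

\end{document}
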